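\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}

\title[Stationary local energy and linearized Q-system]
{Randomized box-ball systems,\\
stationary local energy\\
and linearized Q-system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kuniba, Lyu and Okado proved that the stationary local energy of the
randomized box-ball system of type $A^{(1)}_n$ solves the difference equation
which the thermodynamic Bethe ansatz gives for the limit shape of rigged
configurations. We give a short proof of this theorem, uniqueness included,
for every rank and every Kirillov-Reshetikhin crystal of local states.
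It uses only textbook properties of Schur polynomials and the three-term
Pl\"ucker relation. The main step expresses the energy by the first
derivatives of a single determinant. Both the equation and its boundary
condition are read off from this formula.
\end{abstract}

\maketitle

\section{Background and main results}\label{sec:bg}

\subsection{Randomized box-ball systems}

Box-ball systems (BBS) are soliton cellular automata originating in \cite{TS}.
In the general version of type $A^{(1)}_n$, each of $L$ sites holds an element
of the Kirillov-Reshetikhin (KR) crystal $B^{(r)}_s$, that is, a semistandard
tableau with $r$ rows and $s$ columns. A carrier from another such crystal
$B^{(a)}_i$ travels along the sites and records a local energy $H$ at each of
them. The total is a conserved quantity. It counts the boxes in the first $i$
columns of the $a$-th Young diagram of the associated rigged configuration
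\cite{KSS,Sa}.

Kuniba, Lyu and Okado \cite{KLO} filled the sites independently at random
and studied these Young diagrams for large $L$ in two ways. The Markov process
of the carrier gives the mean energy per site $h^{(a)}_i$, called the
{\em stationary local energy}. The thermodynamic Bethe ansatz (TBA) predicts
that the same quantity obeys
\begin{align}\label{eq:tba}
\delta_{a,r}\min(i,s)-\sum_{b=1}^nC_{ab}\,\varepsilon^{(b)}_i
=Y^{(a)}_i\bigl(2\varepsilon^{(a)}_i-\varepsilon^{(a)}_{i-1}
-\varepsilon^{(a)}_{i+1}\bigr)
\end{align}
for $1\le a\le n$ and $i\ge1$, with prescribed values at $i=0$ and $i=\infty$.
Here $(C_{ab})$ is the Cartan matrix of $A_n$ and $Y^{(a)}_i$ is a ratio of
the characters $Q^{(a)}_i$ of KR crystals. Their main theorem
\cite[Th.~5.1]{KLO} says that $h^{(a)}_i$ is indeed the solution to this
boundary value problem\footnote{This is an exact statement about explicit
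rational functions. The TBA derivation of (\ref{eq:tba}) and the convergence
of the random Young diagrams are not part of it and are not treated here.
Almost sure convergence for $r=s=1$ is proved in \cite{KL}, and a variant of
the problem is studied in \cite{KMP}.}.

The proof in \cite{KLO}, the only one we know of, passes through characters
graded by the energy. They are converted into Fermionic forms by the
Kirillov-Schilling-Shimozono theorem \cite{KSS}. A recursion for Fermionic
forms \cite{HKOTY} then gives a graded Q-system for triple tensor products,
which is differentiated with the help of a Wick type lemma. The value at
$i=\infty$ takes a second argument, namely an induction on $r$ and an
asymptotic calculation for $r=1$.

\subsection{Linearized Q-system and main result}

The purpose of this paper is to prove the full theorem without any of these
steps. The homogeneous part of (\ref{eq:tba}) is the linearization of the
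ordinary Q-system. Hence every parameter in a solution of the Q-system yields,
by logarithmic differentiation, a solution of the homogeneous equation. The
Weyl determinant for $Q^{(a)}_i$ has room for two sets of parameters, which
give homogeneous solutions $P^{(a)}_{i,k}$ and $M^{(a)}_{i,k}$. See
(\ref{eq:PM}). We will show
\begin{align}\label{eq:intro}
h^{(a)}_i=
\begin{cases}
s\min(a,r)-\sum_{k=1}^{n+1}M^{(r)}_{s,k}\,P^{(a)}_{i,k}&(i\ge s-1),\\[3pt]
i\min(a,r)-\sum_{k=1}^{n+1}P^{(r)}_{s,k}\,M^{(a)}_{i,k}&(i\le s+1).
\end{cases}
\end{align}
The two lines are one formula, by the symmetry $(a,i)\leftrightarrow(r,s)$.
Their ranges overlap so much that any three consecutive values of $i$ lie in
one of them. Thus the sums never contribute to (\ref{eq:tba}), and the first
terms produce $\delta_{a,r}\min(i,s)$. The limit $i\to\infty$ is visible in
the first line.

Several ingredients have precedents. The symmetry just mentioned and the
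derivative of the Q-system in the fugacities occur in
\cite[Lem.~5.4, 5.5]{KLO}, where they serve for the boundary condition.
Solving bilinear equations by determinants and Pl\"ucker relations, as in
Lemma \ref{le:Q}, is standard; see for instance \cite{KLWZ}. Our computation
of the energy is a weighted form of Brauer's rule \cite{Br} for multiplying
characters. Its closest relatives are the operators generating graded
characters due to Shimozono and Zabrocki \cite{SZ} and to Di Francesco and
Kedem \cite{DK}. In fact the right side of (\ref{eq:br}) below is, up to
normalization, an operator of \cite[sec.~5]{DK} applied to $Q^{(r)}_s$, and the
overlap in (\ref{eq:intro}) is a classical counterpart of the $q$-commutation
relations there. What is added here is the observation that the factorized
first order term (\ref{eq:intro}) already implies the whole theorem, so that
no graded or quantum Q-system is needed. No result of these papers is assumed.

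\subsection{Outline of the paper}

Section \ref{sec:def} defines the quantities entering (\ref{eq:tba}).
Section \ref{sec:lin} constructs the homogeneous solutions and derives
(\ref{eq:intro}). The theorem is stated and proved in Section \ref{sec:main}.
Section \ref{sec:ex} gives examples and Section \ref{sec:dis} some closing
remarks. We write $N=n+1$ and $[a,b]=\{a,a+1,\ldots,b\}$.

\section{Stationary local energy and difference equation}\label{sec:def}

\subsection{KR crystals and Schur polynomials}

All tableaux are semistandard with letters in $[1,N]$. The weight
$\wt(T)\in\Z_{\ge0}^N$ of a tableau $T$ lists the multiplicities of the
letters. Let $w=(w_1,\ldots,w_N)$ be real variables in the regime
\begin{align}\label{eq:reg}
w_1>w_2>\cdots>w_N>0.
\end{align}
The setting of \cite{KLO} is (\ref{eq:reg}) together with the normalization
$w_1\cdots w_N=1$, which we do not need to impose. For
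$\alpha\in\Z_{\ge0}^N$ put
\[
w^\alpha=w_1^{\alpha_1}\cdots w_N^{\alpha_N},\qquad
A_\alpha=\det\bigl(w_k^{\alpha_j+N-j}\bigr)_{j,k=1}^N .
\]
The letter $\lambda$ always denotes a partition with at most $N$ parts. The
$A_\lambda$ are linearly independent, and the Schur polynomial
$s_\lambda=A_\lambda/A_0$ is the sum of $w^{\wt(T)}$ over the tableaux $T$ of
shape $\lambda$.

For $a\in[0,N]$ and $i\ge0$, let $B^{(a)}_i$ be the set of tableaux of
rectangular shape $(i^a)$, and let $Q^{(a)}_i=s_{(i^a)}>0$. In particular
$Q^{(a)}_0=Q^{(0)}_i=1$ and $Q^{(N)}_i=(w_1\cdots w_N)^i$.

\subsection{Stationary local energy}

For $S\in B^{(a)}_i$ and $T\in B^{(r)}_s$, let $T\cdot S$ be the tableau
product, obtained by row inserting the row word of $S$ into $T$. As in
\cite{Sh} and \cite[sec.~2.1]{KLO}, the local energy $H(S\otimes T)$ counts
the boxes of $T\cdot S$ in the rows $j>\max(a,r)$. The stationary local energy
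is its mean
\begin{align}\label{eq:hdef}
h^{(a,r)}_{i,s}=\frac{1}{Q^{(a)}_iQ^{(r)}_s}
\sum_{S\in B^{(a)}_i,\;T\in B^{(r)}_s}H(S\otimes T)\,w^{\wt(S)+\wt(T)} .
\end{align}
Write $Q^{(a)}_iQ^{(r)}_s=\sum_\lambda c_\lambda s_\lambda$. We use two
standard facts about the Littlewood-Richardson coefficients $c_\lambda$
\cite[sec.~5.1]{Fu}: each tableau of shape $\lambda$ equals $T\cdot S$ for
exactly $c_\lambda$ pairs $(S,T)$, and $c_\lambda=0$ unless
$\lambda\supseteq(s^r)$. By the first fact,
\begin{align}\label{eq:hLR}
A_0\,Q^{(a)}_iQ^{(r)}_s\,h^{(a,r)}_{i,s}
=\sum_\lambda c_\lambda\Bigl(\sum_{j>\max(a,r)}\lambda_j\Bigr)A_\lambda .
\end{align}
It follows at once that
\begin{align}\label{eq:sym}
h^{(a,r)}_{i,s}=h^{(r,a)}_{s,i},\qquad
h^{(a,r)}_{0,s}=h^{(0,r)}_{i,s}=h^{(N,r)}_{i,s}=0 .
\end{align}

\subsection{Difference equation and boundary condition}

For $(a,i)\in[1,n]\times\Z_{\ge1}$, the coefficient in (\ref{eq:tba}) is
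\begin{align}\label{eq:Y}
Y^{(a)}_i=\frac{Q^{(a)}_{i-1}Q^{(a)}_{i+1}}{Q^{(a-1)}_iQ^{(a+1)}_i}>0 .
\end{align}
Given an array $f=(f^{(a)}_i)$ indexed by $[0,N]\times\Z_{\ge0}$, we set for
the same $(a,i)$
\begin{align}\label{eq:L}
(\LL f)^{(a)}_i=\bigl(2f^{(a)}_i-f^{(a-1)}_i-f^{(a+1)}_i\bigr)
+Y^{(a)}_i\bigl(2f^{(a)}_i-f^{(a)}_{i-1}-f^{(a)}_{i+1}\bigr).
\end{align}
Then (\ref{eq:tba}) reads $(\LL\varepsilon)^{(a)}_i=\delta_{a,r}\min(i,s)$
under the convention $\varepsilon^{(0)}_i=\varepsilon^{(N)}_i=0$.

The values prescribed at $i=\infty$ are the densities $\nu_1,\ldots,\nu_n$
given by the equation of state \cite[sec.~5.3]{KLO}
\begin{align}\label{eq:nu}
\nu_a=y_a\frac{\partial}{\partial y_a}
\log\frac{Q^{(r)}_s}{(w_1\cdots w_r)^s}
=s\min(a,r)-\sum_{k=1}^a w_k\frac{\partial\log Q^{(r)}_s}{\partial w_k}.
\end{align}
In the middle expression the ratio is regarded as a function of the
fugacities $y_b=w_{b+1}/w_b$ $(b\in[1,n])$. The second equality holds because
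multiplying $w_1,\ldots,w_a$ by a common factor divides $y_a$ by that factor
and fixes the other $y_b$.

\section{Linearized Q-system}\label{sec:lin}

\subsection{Determinant solution of the Q-system}

Take new variables $t=(t_1,\ldots,t_N)$. For $a\in[0,N]$ and $i\ge0$ define
\begin{align}\label{eq:tau}
\tau^{(a)}_i=\frac{1}{A_0}\det(X_{jk})_{j,k=1}^N,\qquad
X_{jk}=\begin{cases}t_k\,w_k^{i+N-j}&(j\le a),\\ w_k^{N-j}&(j>a).\end{cases}
\end{align}
At $t=\mathbf 1=(1,\ldots,1)$ this is $Q^{(a)}_i$.

\begin{lemma}\label{le:Q}
For all $t$ and $(a,i)\in[1,n]\times\Z_{\ge1}$, the Q-system holds:
\begin{align}\label{eq:Q}
\bigl(\tau^{(a)}_i\bigr)^2
=\tau^{(a-1)}_i\tau^{(a+1)}_i+\tau^{(a)}_{i-1}\tau^{(a)}_{i+1}.
\end{align}
\end{lemma}

\begin{proof}
Put $U_m=(t_kw_k^{i+m})_{k=1}^N$ and $V_m=(w_k^m)_{k=1}^N$, and form the
$(N+2)\times N$ matrix with rows
\[
U_N,\,U_{N-1},\ldots,U_{N-a},\;V_{N-a},\ldots,V_1,\,V_0 .
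\]
Label the rows $U_N,U_{N-a},V_{N-a},V_0$ by $1,2,3,4$. Let $[pp']$ be the minor
left after deleting the rows labeled $p$ and $p'$, divided by $A_0$. Raising
all the subscripts of $U$ and $V$ by one multiplies a minor by
$W=w_1\cdots w_N$. Hence
\begin{alignat*}{3}
[13]&=\tau^{(a)}_i,&\qquad [12]&=\tau^{(a-1)}_i,&\qquad
[14]&=W\tau^{(a)}_{i-1},\\
[24]&=W\tau^{(a)}_i,&[34]&=W\tau^{(a+1)}_i,&[23]&=\tau^{(a)}_{i+1},
\end{alignat*}
and (\ref{eq:Q}) is the Pl\"ucker relation $[13][24]=[12][34]+[14][23]$.
\end{proof}

\subsection{Solutions of the homogeneous equation}

For $k\in[1,N]$ set
\begin{align}\label{eq:PM}
P^{(a)}_{i,k}=\frac{\partial\log\tau^{(a)}_i}{\partial t_k}\Big|_{t=\mathbf 1},
\qquad
M^{(a)}_{i,k}=w_k\frac{\partial\log\tau^{(a)}_i}{\partial w_k}\Big|_{t=\mathbf 1}
=w_k\frac{\partial\log Q^{(a)}_i}{\partial w_k}.
\end{align}

\begin{lemma}\label{le:ker}
For each $k$, the arrays $(P^{(a)}_{i,k})$ and $(M^{(a)}_{i,k})$ are
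annihilated by $\LL$.
\end{lemma}

\begin{proof}
Let $f$ be either array. Divide (\ref{eq:Q}) by its left side and take the
corresponding derivative at $t=\mathbf 1$. Up to the factor $-(Q^{(a)}_i)^{-2}$,
the result is
\[
Q^{(a-1)}_iQ^{(a+1)}_i\bigl(2f^{(a)}_i-f^{(a-1)}_i-f^{(a+1)}_i\bigr)
+Q^{(a)}_{i-1}Q^{(a)}_{i+1}\bigl(2f^{(a)}_i-f^{(a)}_{i-1}-f^{(a)}_{i+1}\bigr)=0 .
\]
By (\ref{eq:Y}) this says $\LL f=0$.
\end{proof}

\subsection{Bilinear formula for the stationary local energy}

\begin{proposition}\label{pr:key}
Let $a,r\in[0,N]$ and $i,s\ge0$. If $i\ge s-1$, then
\begin{align}\label{eq:key}
h^{(a,r)}_{i,s}=s\min(a,r)-\sum_{k=1}^NP^{(a)}_{i,k}M^{(r)}_{s,k}.
\end{align}
\end{proposition}

\begin{proof}
Write $|\alpha|_a=\alpha_1+\cdots+\alpha_a$ and $\rho=(N-1,\ldots,1,0)$. Let the
permutations $\sigma$ of $[1,N]$ act on functions of $w$ by
$w_j\mapsto w_{\sigma(j)}$, so that
$A_\alpha=\sum_\sigma\sgn(\sigma)\,\sigma(w^{\alpha+\rho})$. With an
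indeterminate $q$, consider
\begin{equation}\label{eq:br}
\begin{split}
F(q)&=\sum_{T\in B^{(r)}_s}q^{|\wt(T)|_a}A_{(i^a)+\wt(T)}\\
&=\sum_\sigma\sgn(\sigma)\,\sigma\Bigl(w^{(i^a)+\rho}\,
Q^{(r)}_s(qw_1,\ldots,qw_a,w_{a+1},\ldots,w_N)\Bigr).
\end{split}
\end{equation}
We compute $F'(1)$ from each of the two lines.

Start with the second line. As $Q^{(r)}_s$ is symmetric, we have
\begin{align}\label{eq:F1}
F(1)=A_{(i^a)}Q^{(r)}_s=A_0\,Q^{(a)}_iQ^{(r)}_s=\sum_\lambda c_\lambda A_\lambda
\end{align}
and $\sigma(M^{(r)}_{s,j})=M^{(r)}_{s,\sigma(j)}$. Moreover
$A_0\tau^{(a)}_i=\sum_\sigma\sgn(\sigma)\,\sigma(w^{(i^a)+\rho})\,
t_{\sigma(1)}\cdots t_{\sigma(a)}$ by (\ref{eq:tau}). Therefore
\begin{equation}\label{eq:F2}
\begin{split}
F'(1)&=Q^{(r)}_s\sum_\sigma\sgn(\sigma)\,\sigma(w^{(i^a)+\rho})
\sum_{j=1}^aM^{(r)}_{s,\sigma(j)}\\
&=A_0\,Q^{(r)}_s\sum_{k=1}^NM^{(r)}_{s,k}
\frac{\partial\tau^{(a)}_i}{\partial t_k}\Big|_{t=\mathbf 1}
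=F(1)\sum_{k=1}^NP^{(a)}_{i,k}M^{(r)}_{s,k}.
\end{split}
\end{equation}

Now take the first line. A letter occurs at most once in each column of $T$,
so the entries of $\wt(T)$ lie in $[0,s]$. Thus the first $a$ entries of
$(i^a)+\wt(T)+\rho$ are at least $i+N-a$, while the others are at most
$s+N-a-1\le i+N-a$. If two entries coincide, then $A_{(i^a)+\wt(T)}=0$.
Otherwise $A_{(i^a)+\wt(T)}=\pm A_\lambda$, where $\lambda+\rho$ is the
decreasing rearrangement of the entries. The rearrangement does not mix the
two groups, whence
\begin{align}\label{eq:sort}
|\wt(T)|_a=|\lambda|_a-ia,\qquad \lambda_j\le s\quad(j>a).
\end{align}
So all the tableaux $T$ contributing to a given $A_\lambda$ carry the same
power of $q$, and their signs add up to $c_\lambda$ by (\ref{eq:F1}). This
shows
\begin{align}\label{eq:F3}
F'(1)=\sum_\lambda c_\lambda\bigl(|\lambda|_a-ia\bigr)A_\lambda .
\end{align}
If $c_\lambda\neq0$, then $\lambda$ has $ia+sr$ boxes, contains $(s^r)$ and
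arises from some $T$ as above. By (\ref{eq:sort}) it has $\lambda_j=s$ for
$a<j\le r$, and consequently
\[
\sum_{j>\max(a,r)}\lambda_j=ia+sr-|\lambda|_a-s\max(r-a,0)
=s\min(a,r)-\bigl(|\lambda|_a-ia\bigr).
\]
Inserting this into (\ref{eq:hLR}) and using (\ref{eq:F1}) and (\ref{eq:F3}),
we get $h^{(a,r)}_{i,s}=s\min(a,r)-F'(1)/F(1)$. Now (\ref{eq:F2}) gives
(\ref{eq:key}).
\end{proof}

\section{Solution to the difference equation}\label{sec:main}

\subsection{Main theorem}

Fix $(r,s)\in[1,n]\times\Z_{\ge1}$ and abbreviate $h^{(a,r)}_{i,s}$ to
$h^{(a)}_i$.

\begin{theorem}[{\cite[Th.~5.1]{KLO}}]\label{th:main}
In the regime \eqref{eq:reg}, the difference equation \eqref{eq:tba} has
exactly one solution such that $\varepsilon^{(a)}_0=0$ and
$\lim_{i\to\infty}\varepsilon^{(a)}_i=\nu_a$ for all $a\in[1,n]$. It is the
stationary local energy $\varepsilon^{(a)}_i=h^{(a)}_i$.
\end{theorem}

By (\ref{eq:hdef}), the solution is also the logarithmic derivative at $q=1$
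of the graded character $\sum_{S,T}q^{H(S\otimes T)}w^{\wt(S)+\wt(T)}$. This is
the other form in which the result is presented in \cite{KLO}.

\subsection{Proof of Theorem \ref{th:main}}

By (\ref{eq:sym}), $h^{(a)}_i$ vanishes for $i=0$ and for $a=0,N$, as
required. Three points remain.

\smallskip\noindent
{\em The equation.}
Fix $(a,i)\in[1,n]\times\Z_{\ge1}$. The quantity $(\LL h)^{(a)}_i$ involves
$h^{(b)}_j$ only for $|j-i|\le1$. For these $j$ and all $b\in[0,N]$,
Proposition \ref{pr:key} gives
\[
h^{(b)}_j=
\begin{cases}
h^{(b,r)}_{j,s}=s\min(b,r)-\sum_kM^{(r)}_{s,k}\,P^{(b)}_{j,k}
&\text{if }i\ge s,\\[3pt]
h^{(r,b)}_{s,j}=j\min(b,r)-\sum_kP^{(r)}_{s,k}\,M^{(b)}_{j,k}
&\text{if }i\le s.
\end{cases}
\]
As arrays in $(b,j)$, both sums over $k$ are annihilated by $\LL$ owing to
Lemma \ref{le:ker}. The first terms are affine in $j$, so they contribute only
to the first bracket in (\ref{eq:L}). In either case we obtain
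\begin{align*}
(\LL h)^{(a)}_i&=\min(i,s)\bigl(2\min(a,r)-\min(a-1,r)-\min(a+1,r)\bigr)\\
&=\delta_{a,r}\min(i,s).
\end{align*}

\smallskip\noindent
{\em The limit.}
The Laplace expansion of (\ref{eq:tau}) along the first $a$ rows involves only
Vandermonde determinants and reads
\begin{align}\label{eq:lap}
\tau^{(a)}_i=\sum_{I\subseteq[1,N],\,|I|=a}\gamma_I\prod_{k\in I}t_kw_k^i,
\qquad
\gamma_I=\prod_{k\in I,\;l\notin I}\frac{w_k}{w_k-w_l}\neq0 .
\end{align}
By (\ref{eq:reg}) the term $I=[1,a]$ dominates as $i\to\infty$. Hence
$P^{(a)}_{i,k}$ tends to $1$ for $k\le a$ and to $0$ for $k>a$. From
(\ref{eq:key}) and (\ref{eq:nu}) we conclude
\[
\lim_{i\to\infty}h^{(a)}_i=s\min(a,r)-\sum_{k=1}^aM^{(r)}_{s,k}=\nu_a .
\]

\smallskip\noindent
{\em Uniqueness.}
This is the usual maximum principle. The difference $d$ of two solutions,
which we may assume real, satisfies $\LL d=0$, vanishes for $i=0$ and for
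$a=0,N$, and tends to $0$ as $i\to\infty$. If $d$ takes a positive value, it
attains its maximum in $[1,n]\times\Z_{\ge1}$. Choose a maximum point $(a,i)$
with $a$ least. There the first bracket in (\ref{eq:L}) is positive and the
second is nonnegative, contradicting $\LL d=0$. Thus $d\le0$, and likewise
$-d\le0$. \qed

\section{Examples}\label{sec:ex}

\subsection{The rearrangement in a borderline case}

Let $N=3$, $(a,i)=(1,1)$ and $(r,s)=(2,2)$, so that $i=s-1$ and $a<r$. The six
tableaux in $B^{(2)}_2$ give
\[
F(q)=q^2(A_{320}+A_{311}+A_{302})+q(A_{221}+A_{212})+A_{122}
=q^2A_{320}+qA_{221},
\]
since $A_{302}=-A_{311}$ and $A_{212}=A_{122}=0$. The shapes $(3,2)$ and
$(2,2,1)$ have $0$ and $1$ boxes below the second row. These numbers equal
$s\min(a,r)=2$ minus the exponents of $q$, as in the proof of
Proposition \ref{pr:key}.

\subsection{One-color BBS with box capacity $s$}

Let $n=1$ and $\zeta=w_2/w_1$. Then
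$\tau^{(1)}_i=(t_1w_1^{i+1}-t_2w_2^{i+1})/(w_1-w_2)$, so that
$P^{(1)}_{i,1}=1-P^{(1)}_{i,2}=(1-\zeta^{i+1})^{-1}$. Also
$M^{(1)}_{s,1}=s-\nu_1$ and $M^{(1)}_{s,2}=\nu_1$. For $i\ge s-1$, the formula
(\ref{eq:key}) becomes
\[
h^{(1)}_i=\nu_1-(s-2\nu_1)\frac{\zeta^{i+1}}{1-\zeta^{i+1}},\qquad
\nu_1=\frac{\zeta+2\zeta^2+\cdots+s\zeta^s}{1+\zeta+\cdots+\zeta^s}.
\]
For $s=1$ it yields the scaled column lengths
\[
h^{(1)}_i-h^{(1)}_{i-1}
=\frac{\zeta^i(1-\zeta)^2}{(1+\zeta)(1-\zeta^i)(1-\zeta^{i+1})}
\]
found in \cite[sec.~6.1]{KLO} and \cite{KL}.

\section{Discussion}\label{sec:dis}

\subsection{Summary}

Theorem \ref{th:main} rests on two properties of the determinant
(\ref{eq:tau}). It solves the Q-system for all values of its parameters
(Lemma \ref{le:Q}), and its first derivatives compute the mean of the local
energy (Proposition \ref{pr:key}). The argument treats all $(r,s)$ at once and
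never needs the list of irreducible components of a product of two rectangles.
It also gives a closed form of the solution. For instance, (\ref{eq:key}) and
(\ref{eq:lap}) show that $h^{(a)}_i=\nu_a+O\bigl((w_{a+1}/w_a)^i\bigr)$ as
$i\to\infty$ for every $(r,s)$.

\subsection{Further outlook}

An analogue of Theorem \ref{th:main} for types $D$ and $E$ is conjectured in
\cite[sec.~7.2]{KLO}. The linearization and the maximum principle make sense
for any simply-laced Dynkin diagram. The proof of Proposition \ref{pr:key},
however, relies on the description of $H$ by the shape of a tableau product,
which is special to type $A$. We make no claim about the other types.

\end{document}
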